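\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}[2]{\begin{itemize}\item[{\bf [#1]}]{\it #2}\end{itemize}}

\begin{document}

\title{Absence of maximally superintegrable potentials in symmetric spaces of non-constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $N$-dimensional Riemannian symmetric spaces on which a Hamiltonian $H=\frac12|p|^2+V(x)$ with non-constant potential can have $2N-1$ independent constants of the motion polynomial in the momenta. They are exactly the spaces of constant curvature. In particular, the oscillator and the Coulomb problem have no maximally superintegrable analogues on the other symmetric spaces of rank one. The constants may have any order, and $V$ need only be smooth on some open set. The proof uses monodromy on the complexification of $\C P^2$ and applies to quantum systems as well.
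\end{abstract}

\section{Introduction}

A Hamiltonian system with $N$ degrees of freedom has at most $2N-1$ functionally independent constants of the motion. It is called {\it maximally superintegrable} if this number is attained by constants polynomial in the momenta \cite{MPW}. The basic examples, the oscillator and the Coulomb problem, keep this property when Euclidean space is replaced by a space of constant curvature \cite{HIG}.

The next spaces to consider are the other symmetric spaces of rank one, namely $\C P^n$ and $\mathbb{H}P^n$ with $n\ge2$, $\mathbb{O}P^2$, and their hyperbolic duals. Free motion on them is again maximally superintegrable. Bellucci and Nersessian \cite{BN} found an oscillator on $\C P^n$ by testing the $U(n)$-invariant potentials for second order constants of two prescribed forms. A quaternionic version is treated in \cite{BKNY}. These systems have hidden symmetries but, as noted in \cite{INS}, they are not maximally superintegrable.\footnote{The number $4n-1$ of constants stated in \cite{BN} is one too large, see Section 4.} Nersessian \cite{NER} suggested that the Coulomb problem should also have superintegrable analogues on these spaces. Ivanov, Nersessian and Shmavonyan \cite{INS} asked for analogues of the Calogero models, and constructed a system on $\C P^n$ with $3n-1$ constants. The separable coordinates \cite{BDMN} and the Killing tensors \cite{ST,EAS,MN} of these spaces have been studied in detail. To our knowledge it has nevertheless remained open, even for second order constants, whether any of them carries a non-constant maximally superintegrable potential.

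We pose this question for all symmetric spaces and all orders. Let $U$ be a connected open subset of a simply connected $N$-dimensional symmetric space $M$. For which smooth functions $V$ on $U$ is
\begin{equation}
H=\tfrac12|p|^2+V(x)\label{ham}
\end{equation}
maximally superintegrable? Outside constant curvature we obtain a complete answer, which also covers the harmonic spaces of Damek and Ricci.

\medskip\noindent{\bf Theorem.} {\it Let $M$ be a Riemannian symmetric space or a Damek--Ricci space, not of constant curvature. If (\ref{ham}) is maximally superintegrable on $U$, then $V$ is constant. The same holds for the operator $H=-\frac12\Delta+V$. On $\C P^n$ and $\C H^n$, $n\ge2$, both statements remain true in a magnetic field equal to a constant multiple of the K\"ahler form.}\medskip

\noindent In the quantum case the hypothesis means that $H$ commutes with $2N-1$ differential operators whose ordered monomials are linearly independent.

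We assume neither separability nor any symmetry of $V$. It is essential that the statement is local. For a potential that is smooth on a whole compact space of rank one, averaging over the closed geodesics would settle the matter, but the potentials of interest are singular. We must therefore exclude every kind of singularity that the analytic continuation of $V$ might have.

Several of our tools have precedents. The complexified space, with the leading terms of the constants written as polynomials in the Killing vectors, is used for second order constants in constant curvature in \cite{KKPM}. The dimension count in Section 2 takes the place of Ziglin's lemma \cite{ZIG}; a related algebraic dependence between integrals on surfaces is due to Matveev \cite{MAT}. Monodromy around points of tangency is the standard method in Newton's problem on integrable ovals \cite{VAS}.

Section 2 reduces the theorem to one linear equation on $\C P^2$, and Section 3 shows that this equation has only trivial solutions. The computations in coordinates are collected in two appendices.

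\section{Superintegrability in symmetric spaces}

We identify momenta $p$ with velocities $v$ and write $X=\{\,\cdot\,,\frac12|p|^2\}$ for the geodesic vector field. A Killing tensor is a function $K$, polynomial in $v$, with $XK=0$. Let ${\cal K}_d$ be the space of Killing tensors on $U$ of degree at most $d$. Its elements are analytic. The lowest term of the Taylor series of $K\in{\cal K}_d$ at a point is a Euclidean Killing tensor, that is, a polynomial of degree at most $d$ in the $p_i$ and $x_ip_j-x_jp_i$. Hence $\dim{\cal K}_d=O(d^{2N-1})$, see \cite{THO}.

Suppose that $H$ is maximally superintegrable. The leading term in $p$ of a constant of the motion is a Killing tensor. Let ${\cal L}_d$ be the span of the leading terms of the constants of degree at most $d$. Counting the monomials in $2N-1$ independent constants, we find $c,C>0$ such that for large $d$
\begin{equation}
c\,d^{2N-1}\le\dim{\cal L}_d\le\dim{\cal K}_d\le C\,d^{2N-1}.\label{count}
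\end{equation}

Let $J\neq0$ be a Killing vector. If $(k+1)c>C$ and $d$ is large, the subspaces ${\cal L}_d,J{\cal L}_d,\dots,J^k{\cal L}_d$ of ${\cal K}_{d+k}$ cannot be independent. So there is a non-trivial relation $\sum_i b_iJ^i=0$, homogeneous of some degree $r$. Here $b_i$ is the leading term of a constant $A_i$ of degree $r-i$, or else $b_i=A_i=0$. Choose such a relation of least degree in $J$. Then the Killing tensor $K=\sum_i i\,b_iJ^{i-1}$ is not zero. The function $G=\sum_iA_iJ^i$ has degree at most $r-1$, and
$$
\{G,H\}=\{J,V\}\sum_i i\,A_iJ^{i-1}.
$$
Let $P$ be the part of $G$ of degree $r-2$. Comparing the terms of degree $r-1$ we obtain the following.

\res{S1}{For every Killing vector $J$ the function $\phi=\{J,V\}$ on $U$ satisfies
\begin{equation}
XP=K\phi\label{main}
\end{equation}
with a homogeneous Killing tensor $K\ne0$ and a homogeneous polynomial $P$ of degree $\deg K-1$ with smooth coefficients.}

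The same equation holds in the other cases of the theorem, since (\ref{count}) and the construction of $G$ are unchanged. In the quantum case $G$ has order at most $r-1$, and the symbol of order $r-1$ of $[G,H]$ is a non-zero constant times $K\phi$. If $G^t$ is the formal transpose, then $G'=\frac12(G+(-1)^rG^t)$ has order at most $r-2$, and $[G',H]$ has the same symbol. This gives (\ref{main}). In a constant magnetic field every Killing vector is the leading term of a first order symmetry of the kinetic energy, and we use that symmetry in place of $J$. The part of $G$ of degree $r-1$ is a Killing tensor, and on $\C P^n$ every Killing tensor is a polynomial in the Killing vectors \cite{ST,EAS}. (By analytic continuation this is also true locally, and on $\C H^n$.) Subtracting the corresponding polynomial in the symmetries lowers the order of $G$ to $r-2$ and does not change the term $K\phi$.

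We now distinguish cases according to the rank. Consider first a symmetric space that is not flat and has rank at least two. Let $\mathfrak a=\mathfrak a_0\oplus\mathfrak a_1$ be the tangent space of a maximal flat at a point of $U$, split according to the Euclidean and the semisimple factor of $M$. The infinitesimal transvections along $\mathfrak a$ act on ${\cal K}_d$ by commuting operators, and those along $\mathfrak a_1$ are diagonalizable over $\C$. On the tangent bundle of the flat a Killing tensor therefore has the form
$$
K=\sum_\lambda e^{\lambda(a)}q_\lambda(a_0,p),\qquad a=a_0+a_1\in\mathfrak a,\quad p\in\mathfrak a,
$$
with polynomials $q_\lambda$. Invariance under $a\to a+tp$ leaves only $\lambda=0$, so $K$ does not depend on $a_1$.

By the assumption on the rank there is a parallel tensor $I(p)$ on the semisimple factor that is functionally independent of $|p|^2$. Its gradient at $p\in\mathfrak a$ lies in $\mathfrak a_1$. Every $p$ lies in some $\mathfrak a$, so $\{K,I\}=0$. The lowest Taylor terms of the elements of ${\cal K}_d$ thus commute with both $|p|^2$ and $I(p)$. They have total degree at most $2d$ and lie in an algebra of transcendence degree at most $2N-2$. Such an algebra restricts injectively to a generic affine subspace of dimension $2N-2$. Hence $\dim{\cal K}_d=O(d^{2N-2})$, contrary to (\ref{count}).

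\res{S2}{On a non-flat symmetric space of rank at least two no Hamiltonian (\ref{ham}) is maximally superintegrable.}

There remain the rank one spaces of non-constant curvature and the Damek--Ricci spaces. In these, every tangent vector is tangent to a totally geodesic $\C P^2$ or $\C H^2$, see \cite{WOL} and \cite[Section 4.1]{BTV}. Choose a vector with $K(x,v)\ne0$ and restrict (\ref{main}) to such a submanifold. We shall prove the following statement in the next section.

\res{S3}{If (\ref{main}) holds with $K\ne0$ on a connected open subset of $\C P^2$ or $\C H^2$, then $\phi=0$.}

It follows that $\{J,V\}$ vanishes on a dense subset of $U$ for every Killing vector $J$. Since $M$ is homogeneous, $V$ is constant, and the theorem is proved.

\section{Superintegrability on the complex projective plane}

Let $z$ be a column and $\zeta$ a row vector in $\C^3$, each defined up to a factor. Put
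$$
\bar Z=\PP^2\times\PP^2,\qquad Z_\infty=\{\zeta z=0\},\qquad Z=\bar Z\setminus Z_\infty .
$$
With the metric $\frac12{\rm tr}(d\Pi^2)$, where $\Pi=z\zeta/(\zeta z)$, the space $Z$ is the complexification of $\C P^2$ and, up to the sign of the metric, of $\C H^2$. It is a $\C^2$-bundle over $\PP^2$, hence simply connected. The group $SL(3,\C)$ is transitive on $Z$ and on $Z_\infty$.

A point $x=(z_0,\zeta_0)$ with $\zeta_0z_0=1$ is the centre of the chart
\begin{equation}
z=z_0+u,\qquad \zeta=\zeta_0+w,\qquad \zeta_0u=wz_0=0,\label{chart}
\end{equation}
which identifies $T_xZ=\C^4$ with a dense open subset of $\bar Z$. In this chart the geodesic $\gamma_v$ with direction $v=(u,w)$ is the line $s\mapsto(su,sw)$, and $Z_\infty$ is the quadric $1+wu=0$. If $u,w\ne0$, the closure of $\gamma_v$ is a smooth rational curve of bidegree $(1,1)$. It is transversal to $Z_\infty$ unless $v$ is null, that is, $wu=0$.

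We call the totally geodesic hypersurfaces $\ell z=0$ and $\zeta m=0$ {\it hyperplanes}, of $z$-type and $\zeta$-type respectively. A plane in $\PP(T_xZ)$ is {\it pure} if it has the form $\ell u=0$ ($z$-type) or $wm=0$ ($\zeta$-type). The two types are exchanged by transposition.

The tensor $K$ is a polynomial in the Killing vectors, so it is a regular function on $TZ$. We regard (\ref{main}) as the linear system of partial differential equations ``$K$ divides $XP$'' for the coefficients of $P$. We refer to $Q=P/K$ as a {\it solution}. It is homogeneous of degree $-1$ in $v$ and satisfies $XQ=\phi$. The plan is to continue the solutions analytically, to show that they are single-valued, and then to remove the singularities of $\phi$.

We begin with the continuation. Over a finite unramified cover of a Zariski open subset of $Z$, which we shrink when necessary, $K$ splits into factors irreducible in $v$. Each factor $k$ divides $Xk$, so the hypersurface $k=0$ is invariant under the geodesic flow. Let $\cal M$ be the $\cal D$-module defined by our system. A covector $\xi\ne0$ can be characteristic only if $K$ divides $\xi P$ for some $P\ne0$ of degree $\deg K-1$. Thus $\xi$ must be a linear factor of $K$.

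Write $K=K'K''$, where $K''$ is the product of all pure factors of $z$-type. The class of $P$ modulo $K'$ satisfies by itself the system ``$K'$ divides $XP$'', whose characteristic covectors are linear factors of $K'$. The components of this class generate a submodule of $\cal M$. The quotient module describes the solutions with denominator $K''$. By {\bf [B1]} these are all zero, so the quotient vanishes, because a non-zero module has non-zero holomorphic solutions at a generic point (the Cartan--K\"ahler or Riquier theorem \cite{SEI}). Hence no pure factor of $z$-type is characteristic for $\cal M$, and likewise none of $\zeta$-type.

Any other linear factor $\xi$ has $\xi\wedge d\xi\ne0$. Otherwise its leaves would be totally geodesic, contrary to {\bf [A1]}. So the line subbundle of $T^*Z$ spanned by $\xi$ is not involutive, whereas every component of a characteristic variety is involutive \cite{GAB}. The characteristic variety of $\cal M$ is therefore contained in the zero section, and the system is of finite type.

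\res{P1}{There is an algebraic hypersurface in $Z$, with complement $Z^\circ$, such that the solutions near a point of $Z^\circ$ form a finite dimensional space $\cal V$ and continue analytically along every path in $Z^\circ$. Near a point of $Z^\circ$, every smooth solution on $\C P^2$ or $\C H^2$ is the restriction of one of them.}

After shrinking $Z^\circ$, the irreducible components of the surface $K(x,\cdot)=0$ in $\PP(T_xZ)$ are distinct and depend holomorphically on $x\in Z^\circ$. We call them the {\it polar surfaces}. The group $\Gamma=\pi_1(Z^\circ,x)$, with generic base point $x$, permutes them and acts on $\cal V$ by $Q\mapsto Q^g$. For a polar surface $S$ define the subgroup
$$
\Gamma_S=\{g\in\Gamma:\ Q^g-Q\mbox{ has no pole on $S$, for all }Q\in{\cal V}\}.
$$
A solution without poles is zero, since its degree is $-1$. So an element that lies in every $\Gamma_S$ acts trivially.

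Let $\Phi_t$ be the geodesic flow. Along any path on a geodesic in $Z^\circ$ we have
\begin{equation}
Q(\Phi_t(x,v))-Q(x,v)=\int_0^t\phi\,dt,\label{flow}
\end{equation}
and the right hand side is holomorphic in $(x,v)$. Moreover, a velocity that starts on $S$ stays on the continuation of $S$. For closed paths this gives

\res{P2}{If $v$ is a generic point of $S$ and $g\in\Gamma$ is represented by a loop on $\gamma_v$, then $gS=S$ and $g\in\Gamma_S$.}

Let $D$ be an irreducible component of $Z\setminus Z^\circ$, let $y$ be a generic point of $D$, and let $f=0$ be a local equation of $D$. Take $x$ close to $y$ and let $\sigma$ be the meridian, a small loop around $D$. As $x\to y$ each polar surface has a limit in $\PP(T_yZ)$. We call $S$ {\it tangential} at $D$ if its limit is the plane $Xf=0$, possibly multiple. If $S$ is not tangential, it contains an open set of directions whose geodesics cross $D$ transversally near $y$. A small loop around the crossing point represents $\sigma$. Hence

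\res{P3}{$\sigma\in\Gamma_S$ unless $S$ is tangential at $D$.}

Since $Z$ is simply connected, $\Gamma$ is generated by the conjugates of the meridians. We show that each meridian acts trivially on $\cal V$. We shall use Zariski's theorem \cite[Chapter 4]{DIM}: the fundamental group of the complement of an algebraic hypersurface in $\C^4$ is generated by the loops on a generic line through the base point.

Consider first the case in which $D$ is not totally geodesic. Choose $v_0\in T_yD$ with $X^2f\ne0$. For $(x,v)$ near $(y,v_0)$ the geodesic $\gamma_v$ meets $D$ at two nearby times. The square $\delta(x,v)$ of their difference is holomorphic, and to lowest order it is proportional to $(Xf)^2-2fX^2f$. So $\delta=0$ is a smooth hypersurface, and for $x\in D$ the function $\delta$ is a unit times $(Xf)^2$.

By {\bf [P3]} we may assume that there are tangential polar surfaces. Let $\kappa(x,v)$ be the product of their equations, normalized to be monic in a component of $v$ transversal to $D$. Its coefficients are single-valued and bounded near $y$, hence holomorphic. On $D$ it is proportional to $(Xf)^{\deg\kappa}$. The set $\kappa=0$ is invariant under the flow, so none of its geodesics crosses $D$ transversally near $y$. It is therefore contained in $\delta=0$ near $(y,v_0)$. As $\kappa$ has no multiple factor, it is a unit times $\delta$ there, and restriction to $D$ gives
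$$
\deg\kappa=2.
$$
On a geodesic tangent to $D$ the loop around the point of contact represents $\sigma^2$. So $\sigma^2$ lies in every $\Gamma_S$ and acts trivially.

Now let $Q\in\cal V$ and $Q'=Q^\sigma-Q$. Then $Q'^\sigma=-Q'$, and $Q'$ has poles only on the quadric $\kappa=0$. If this quadric is a pair of planes, they are pure by {\bf [A2]}. They have the same limit and hence the same type, so $Q'=0$ by {\bf [B1]}.

Suppose then that the quadric $S=\{\kappa=0\}$ is irreducible and that $Q'\ne0$. Put $E=\bar Z\setminus Z^\circ$. Let $\gamma$ be the closure of a generic geodesic tangent to $D$, with point of contact $y$. It is not null. We claim that all other points of $\gamma\cap E$ are transversal intersections at smooth points of $E$.

The geodesics near $\gamma$ form a six-dimensional manifold. Those tangent to $D$ near $y$ form a hypersurface $\cal T$, and $T_\gamma\cal T$ consists of the variations of $\gamma$ that are tangent to $D$ at $y$. Suppose that the generic member of $\cal T$ has a second point $y'$ at which it touches $E$ or meets the singular locus of $E$. Evaluation at $y'$ maps the space of all variations onto the three-dimensional normal space of $\gamma$, by the transitivity of $SL(3,\C)$ on $Z$ and on $Z_\infty$. But it maps the hyperplane $T_\gamma\cal T$ into a proper subspace. So every variation that fixes $y'$ belongs to $T_\gamma\cal T$ and is tangent to $D$ at $y$.

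This is impossible if $y'$ lies in the chart (\ref{chart}) centred at $y$, for then $y'$ is joined to each point near $y$ by a geodesic depending holomorphically on that point. Otherwise $y'$ is the point $s=\infty$, that is, $y'=(u,w)$, where $(u,w)$ is the direction of $\gamma$ at $y$. The stabilizer of $y'$ moves $y$ over the surface $wz=\zeta u=0$, so this surface is tangent to $D$. If $T_yD$ has the equation $\ell u+wm=0$, this means that $\ell\in\C w$ and $m\in\C u$. That is false for a generic direction in $T_yD$, and the claim is proved.

Take $x$ on $\gamma$ near $y$, and apply Zariski's theorem to a generic geodesic $\gamma'$ through $x$ close to $\gamma$. We find that $\Gamma$ is generated by $\sigma$ and by loops on $\gamma$ around the transversal points. For such a loop $g$, {\bf [P2]} shows that $Q'^g-Q'$ has no poles at all, so $Q'^g=Q'$. Thus $\Gamma$ acts on $Q'$ by a character with values $\pm1$.

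Let $R$ be the union of the components of $E$ whose meridians act by $-1$, and let $(a,b)$ be its bidegree. It contains $D$ and meets the closure of $\gamma'$ transversally in exactly two points, so $a+b=2$. On a generic line in either factor of $\bar Z$ the product of all the meridians is trivial, so $a$ and $b$ are even. Hence $(a,b)=(2,0)$ or $(0,2)$, and $D$ is given by an equation in $z$ alone or in $\zeta$ alone. Tangency to $D$ is then a condition on $u$ alone or on $w$ alone. So $S$ is a union of planes, a contradiction. We conclude:

\res{P4}{If $D$ is not totally geodesic, its meridian acts trivially on $\cal V$.}

By {\bf [A1]} the remaining components of $Z\setminus Z^\circ$ are hyperplanes, and by {\bf [P4]} the group $\Gamma$ acts through the fundamental group of their complement in $Z$. We next show that $\Gamma_S=\Gamma$ for every polar surface $S$ other than a pure plane.

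The geodesic $\gamma_v$ meets a hyperplane $\ell z=0$, a hyperplane $\zeta m=0$, and $Z_\infty$ where, respectively,
$$
\ell z_0+s\,\ell u=0,\qquad \zeta_0m+s\,wm=0,\qquad 1+s^2wu=0.
$$
Suppose that for generic $v\in S$ all these points are distinct. Then $\gamma_v$ carries the same loops as a neighbouring generic line, and $\Gamma_S=\Gamma$ by Zariski's theorem and {\bf [P2]}.

Otherwise two of the points coincide for all $v\in S$. A coincidence for two hyperplanes of the same type would make $S$ pure. Up to transposition three possibilities remain. In each of them $S$ is a single-valued function of $x$, so $\Gamma_S$ is a normal subgroup.
\begin{enumerate}
\item $S$ is the quadric $wu=0$. It is never tangential, so $\Gamma_S=\Gamma$ by {\bf [P3]}.
\item $S$ is the quadric $(\ell u)^2+(\ell z_0)^2wu=0$. It is tangential only at $\ell z=0$. The complement of this hyperplane in $Z$ is $\C^4$, see Appendix B. So again $\Gamma_S=\Gamma$.
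\item $S$ is the plane $(\ell u)(\zeta_0m)=(\ell z_0)(wm)$. It is tangential at no hyperplane other than $\ell z=0$ and $\zeta m=0$. So $\Gamma/\Gamma_S$ is a quotient of the fundamental group of the complement of these two in $Z$. This complement is $\C^4$ with the quadric $Z_\infty$ removed. A line close to a tangent of the quadric meets it in two points with the same meridian. By Zariski's theorem the group is therefore cyclic, generated by a meridian of $Z_\infty$. For generic $v\in S$ the geodesic $\gamma_v$ crosses $Z_\infty$ transversally, away from the two hyperplanes. Hence $\Gamma_S=\Gamma$ by {\bf [P2]}.
\end{enumerate}

Now let $\sigma$ be the meridian of a hyperplane, say of $z$-type. By what we have just shown, $Q^\sigma-Q$ has poles only on pure planes. Planes of $\zeta$-type are not tangential at this hyperplane, so only planes of $z$-type can occur. Then $Q^\sigma=Q$ by {\bf [B1]}. This accounts for all the meridians.

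\res{P5}{Every solution is single-valued on $Z^\circ$. Consequently $\oint\phi\,dt=0$ for every loop on a geodesic in $Z^\circ$.}

It remains to remove the singularities of $\phi$. If $D$ is a hyperplane, then $\phi$ extends across its generic points by {\bf [P5]} and {\bf [B2]}.

If $D$ is not totally geodesic, the directions at $y$ of the geodesics contained in $D$ lie on the curve $Xf=X^2f=0$. Trivialize $TZ$ near $y$. Choose a line $v=v_1+\lambda v_2$ in $\PP(T_yZ)$ that misses this curve and has $K(y,v_2)\ne0$. (The tensor $K$ cannot vanish identically over $D$, as it is invariant under the flow.) For each root $\lambda_i$ of $K(y,v)$ on the line, choose a small $t_i$ such that the corresponding geodesic is outside $D$ at time $t_i$.

Let $x\notin D$ be close to $y$. By (\ref{flow}) and {\bf [P5]}, the function $Q-Q\circ\Phi_{t_i}$ is holomorphic in $\lambda$ on a fixed disc around $\lambda_i$. As $Q$ is the sum of its principal parts, for $\lambda$ outside the discs
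$$
Q(x,\lambda)=\sum_i\frac1{2\pi\sqrt{-1}}\oint_{|\mu-\lambda_i|=\epsilon}\frac{(Q\circ\Phi_{t_i})(x,\mu)}{\lambda-\mu}\,d\mu .
$$
The right hand side stays bounded as $x\to y$. Using sufficiently many lines we see that the coefficients of $P$ are bounded. So $P$, and with it $\phi$, extends across $D$ near $y$.

Thus $\phi$ is holomorphic outside a set of codimension two, and hence on all of $Z$. By {\bf [P5]} and continuity its integral over every closed geodesic of the compact real form $\C P^2$ is zero. Every point of $\C P^2$ lies on a totally geodesic $\mathbb{R}P^2$. By Funk's theorem \cite{HEL}, a smooth function on $\mathbb{R}P^2$ with zero integral over every geodesic vanishes. Therefore $\phi=0$ on $\C P^2$, and so on $Z$. This proves {\bf [S3]}.

\section{Conclusions}

A Riemannian symmetric space carries a non-constant maximally superintegrable potential on some open set if and only if its curvature is constant. In particular, none of the oscillator, Coulomb and Calogero models discussed in \cite{BN,BKNY,NER,INS} can be made maximally superintegrable on $\C P^n$ or $\mathbb{H}P^n$, $n\ge2$, by any choice of non-constant scalar potential.

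The number $2N-1$ in the theorem cannot be lowered. The oscillator $V=\omega^2\sum|z^a|^2$ on $\C P^n$ has the constants $J_{a\bar b}$ and $J_a\bar J_b+\omega^2\bar z^az^b$, in the notation of \cite{INS}. The Killing vectors $J_{a\bar b},J_a,\bar J_a$ supply $4n-1$ independent functions, and the leading terms of these constants determine them up to a common phase of the $J_a$. So $4n-2$ of the constants are independent. By the theorem this is the largest number possible for a non-constant potential.

The proof also shows where constant curvature is special. There the Coulomb potential is branched along a quadric in projective space, which meets each geodesic twice. On $\PP^2\times\PP^2$ such a branch divisor must come from one factor, and this is excluded in {\bf [P4]}. The oscillator on the sphere has a double pole without residue on a totally geodesic hypersurface, and this is excluded in {\bf [B2]}.

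We have not treated non-constant magnetic fields, non-abelian gauge fields, or constants that are only rational in the momenta. Nor have we classified the potentials with fewer than $2N-1$ constants, so the questions in \cite{NER,INS} are answered here only for maximal superintegrability.

\appendix

\section{Planes in the geodesic chart}

A plane in $\PP(T_xZ)$ has an equation $\ell u+wm=0$ with $\ell z_0=\zeta_0m=0$. It is pure if and only if $\ell=0$ or $m=0$. The geodesics from $x$ with directions in the plane sweep out the hypersurface $F_x=0$, where
$$
F_x(z,\zeta)=(\ell z)(\zeta z_0)+(\zeta_0z)(\zeta m).
$$
Let the plane depend on $x$, and move $x$ with a velocity $v'=(u',w')$ that lies in the plane. Since $\ell'z_0=-\ell u'$ and $\zeta_0m'=-w'm$, the derivative of $F_x$ in the chart (\ref{chart}) is
$$
F_x'=\ell'u+wm'+(\ell u)(wu')+(w'u)(wm).
$$
At a point $v=(u,w)$ of the hypersurface $F_x=0$ this becomes
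\begin{equation}
F_x'=b(v',v)+(\ell u)\,\Omega(v',v),\qquad \Omega(v',v)=wu'-w'u,\label{deriv}
\end{equation}
with a bilinear form $b$. The form $\Omega$ is symplectic on $\C^4$, so it has rank two on the subspace $\ell u+wm=0$.

Let $D$ be a totally geodesic hypersurface, and take the planes $T_xD$, $x\in D$. Then $D$ coincides locally with $F_x=0$ for each $x\in D$, so (\ref{deriv}) vanishes identically. Its quadratic part shows that $\ell u=0$ on $T_xD$. So $T_xD$ is pure.

\res{A1}{Every connected totally geodesic hypersurface of $Z$ is an open subset of a hyperplane.}

Next let $S_x$ be a field of planes with $\ell,m\ne0$ on an open subset of $Z$. Suppose that for an open set of pairs $(x,[v])$ with $[v]\in S_x$ the geodesic $\gamma_v$ touches a fixed smooth hypersurface $D$. We assume that the point of contact $y(x,[v])\ne x$ lies in the chart and depends holomorphically on $(x,[v])$.

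For fixed $x$ the points of contact fill a surface $\Sigma_x$ in $F_x=0$. Its tangent plane and the direction of $\gamma_v$ together span both $T_yD$ and the kernel of $dF_x$ at $y$. So $F_x=0$ is tangent to $D$ along $\Sigma_x$. Differentiating the identity $F_x(y(x,[v]))=0$, we see that (\ref{deriv}) vanishes on $\Sigma_x$.

The directions of the points of $\Sigma_x$ fill an open set. Hence $b(\cdot,v)$ and $\Omega(\cdot,v)$ are linearly dependent for all $v$ in the subspace. As $\Omega$ has rank two, $b=-\lambda\Omega$ for a number $\lambda=\lambda(x)$. Then $\ell u=\lambda$ and $wm=-\lambda$ on $\Sigma_x$. In other words, $\Sigma_x$ is open in the product of lines
$$
\hat\ell z=0,\quad \zeta\hat m=0,\qquad\mbox{where}\quad\hat\ell=\ell-\lambda\zeta_0,\quad \hat m=m+\lambda z_0 .
$$
Since $F_x=(\hat\ell z)(\zeta z_0)+(\zeta_0z)(\zeta\hat m)$, the conormal of $D$ along $\Sigma_x$ is
\begin{equation}
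(\zeta z_0)\,d(\hat\ell z)+(\zeta_0z)\,d(\zeta\hat m).\label{conormal}
\end{equation}

The pairs $(x,[v])$ depend on six parameters and $\dim D=3$. So a family of points $x$ of dimension at least three shares the same point of contact $y$. By (\ref{conormal}) the conormal at $y$ determines the two lines. The conormal of $D$ along their product then determines $(\zeta z_0)/(\zeta_0z)$ there, up to a constant factor. This fixes, up to factors, the restriction of $\zeta_0$ to the first line and that of $z_0$ to the second. Only a two-dimensional family of points $x$ is left, which is a contradiction.

\res{A2}{A field of planes whose geodesics touch a fixed hypersurface, in the sense just described, is pure.}

\section{Coordinates on the complement of a hyperplane}

Put $z=(1,q_1,q_2)^t$ and $\zeta=(1-\eta\cdot q,\eta_1,\eta_2)$. Then $(q,\eta)\in\C^4$ are coordinates on the complement of a hyperplane in $Z$. By a change of basis they can be centred at any point. The metric is $d\eta\cdot dq+(\eta\cdot dq)^2$. With
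$$
u=\dot q,\qquad h=\eta\cdot u,\qquad w=\dot\eta+2h\eta
$$
the geodesic equations read $\dot u=2hu$ and $\dot w=0$. Thus
\begin{equation}
X=u\cdot\partial_q+Y,\qquad Y=2h\,(u\cdot\partial_u-\eta\cdot\partial_\eta)+w\cdot\partial_\eta .\label{field}
\end{equation}

Suppose first that $Q\ne0$ is a local solution whose poles lie only on pure planes of $z$-type. After a linear change of coordinates such a plane is $u_2=c(q,\eta)u_1$, and its invariance under $X$ gives $\partial_\eta c=0$. So $Q=\sum_{j\ge0}Q_j$ is a finite sum, where $Q_j$ is a form of degree $j$ in $w$ and is homogeneous of degree $-1-j$ in $u$, with denominator independent of $\eta$.

The equation $XQ=\phi$ gives
$$
w\cdot\partial_\eta Q_j=-(X-w\cdot\partial_\eta)Q_{j+1},\qquad j\ge0.
$$
By the representation theory of $sl(2)$, the operator $w\cdot\partial_\eta$ is injective on forms whose degree in $\eta$ exceeds their degree in $w$. Descending induction on $j$ shows that all $Q_j$, and hence $\phi$, are polynomials in $\eta$.

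Give $\eta$ the weight $1$, give $w$ the weight $2$, and give $q$ and $u$ the weight $0$. Then $Y$ raises the weight by one and $u\cdot\partial_q$ preserves it. If $\bar Q\ne0$ is the part of $Q$ of highest weight, then $Y\bar Q=\bar\phi$ depends only on $q$ and $\eta$. Fix $q$. The field $Y$ has the trajectories
$$
u=e^tu_0,\quad \eta=\eta_0+e^{-t}\beta,\quad w=\eta_0,\qquad \eta_0\cdot u_0=0,\quad 2\beta\cdot u_0=1.
$$
For generic $u_0$ the function $\bar Q$ is a Laurent polynomial in $e^t$ along them, so its derivative has no constant term. This constant term is $\bar\phi(q,\eta_0)$. The admissible $\eta_0$ are dense in $\C^2$, so $\bar\phi=0$.

Hence $\bar Q$ is constant on the trajectories of $Y$. Up to a scaling of the velocity the generic trajectory is
$$
u=\frac{u_0}{\cos^2t},\quad \eta=\eta_0\cos^2t+w\sin t\cos t,\qquad \eta_0\cdot u_0=0,\quad w\cdot u_0=1.
$$
Every term of $\bar Q$ has negative degree in $u$, so $\bar Q\to0$ as $t\to\pi/2$. Thus $\bar Q=0$, a contradiction.

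\res{B1}{A local solution whose poles lie only on pure planes of one type is zero.}

Finally, let $\phi$ be holomorphic on a polydisc around the origin with the hyperplane $q_1=0$ removed. Suppose that $\phi\,dt$ has zero residue on every geodesic crossing the hyperplane there, and that $\phi$ does not extend. The isometries $(q_1,\eta_1)\mapsto(e^{i\theta}q_1,e^{-i\theta}\eta_1)$ preserve the condition on the residues. So we may replace $\phi$ by a Fourier component that does not extend. Such a component has a pole of finite order $k\ge1$, and
$$
\phi=q_1^{-k}\bigl(\eta_1^{\,j}\,\psi(q_2,\eta_2)+O(q_1)\bigr),\qquad j\ge0,\quad\psi\ne0.
$$

On a geodesic contained in $q_1=0$ use $\tau=q_2$ as parameter and put $A(\tau)=u_2$. By (\ref{field}) we have $A'=2A\eta_2$ and $(A\eta)'=w$. So $A$ is an arbitrary quadratic polynomial and $\eta_2=A'/2A$. For $w_1=0$ the product $A\eta_1$ is constant, and we choose it small and non-zero.

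This geodesic is the limit, as $\epsilon\to0$, of geodesics on which $q_1=\epsilon(\tau-\tau_0)$. Multiply the residue of $\phi\,dt=\phi\,d\tau/u_2$ at $\tau_0$ by $\epsilon^k$ and pass to the limit. We find that the derivative of order $k-1$ of
$$
r_A(\tau)=\frac{\psi\bigl(\tau,A'(\tau)/2A(\tau)\bigr)}{A(\tau)^{j+1}}
$$
vanishes at every small $\tau_0$. So for every quadratic $A$ close to $1$, the function $r_A$ is a polynomial in $\tau$ of degree at most $k-2$. For $k=1$ this already gives $\psi=0$.

Let $k\ge2$. On the three-dimensional space of quadratics, let $\nabla_a$ be the derivative in the direction $(\tau-a)^2$. The value $r_A(a)$ depends only on $A(a)$ and $A'(a)$, so $\nabla_a$ annihilates it. By Lagrange interpolation, $\nabla_{a_1}\cdots\nabla_{a_{k-1}}r_A=0$ for any distinct small $a_1,\dots,a_{k-1}$. Take three disjoint sets of such points. Any three of the $\nabla_a$ are linearly independent, so the symbols of the three operators have no common zero except the origin. By the Nullstellensatz all derivatives of $r_A$ with respect to $A$ of sufficiently high order vanish. Thus $r_A$ is a polynomial in $A$. But it is homogeneous of degree $-j-1<0$ in $A$, so $\psi=0$, a contradiction.

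\res{B2}{Let $\phi$ be holomorphic near a point of a hyperplane, except on the hyperplane itself. If $\phi\,dt$ has zero residue on every geodesic crossing the hyperplane near that point, then $\phi$ extends holomorphically.}

\end{document}
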